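\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hull}{Hull}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Relative hulls and reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative hull of a code $C_1$ with respect to a code $C_2$ is $C_1\cap C_2^\perp$. We determine how small it can become when $C_1$ is moved by any linear group generated by reflections, over any field. The least dimension is given by a min-max formula over the invariant subspaces of the group. It can be reached one dimension at a time, through nested hulls, in polynomially many field operations. The known reduction theorems for monomial equivalence with $q>2$ and for binary codes of equal dimension are special cases. We deduce an exact result for coordinate permutations over every field, which proves a conjecture of Nikseresht, Namazi, and Beygi Khormaei, as well as versions for rank-metric, sum-rank-metric, and additive codes. We also show that for $q>2$ one monomial matrix minimizes all Galois relative hulls at once, and we give consequences for entanglement-assisted quantum codes, including qubit codes.
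\end{abstract}

\maketitle

\section{Introduction}

Let $C_1$ and $C_2$ be linear codes of length $n$ and dimensions $k_1$ and $k_2$. The relative hull $\hull_{C_2}(C_1)=C_1\cap C_2^\perp$ determines how much entanglement is consumed by the quantum code that the CSS construction associates with the pair \cite{brun,GHMR,wilde}. For $C_1=C_2$ it is the usual hull. Carlet, Mesnager, Tang, Qi, and Pellikaan \cite{lcd} showed that the usual hull can be made zero by a monomial equivalence when $q>3$. Luo, Ezerman, Grassl, and Ling \cite{LEGL} lowered the Hermitian hull in steps of one. The hull of a single code has since been studied for the rank metric \cite{Ho,HJ} and for the symplectic inner product \cite{AGH}.

For pairs of codes, Anderson, Camps-Moreno, L\'opez, Matthews, Ruano, and Soprunov \cite[Theorem 3.3]{rel} proved that, if $q>2$, monomial equivalence realizes every dimension from $\dim\hull_{C_2}(C_1)$ down to $\max\{0,k_1-k_2\}$. This answered a question raised in \cite{sigma}. They also observed that diagonal matrices alone may not reach that value. Li, Shi, and Ling \cite[Lemma 3.3 and Theorem 3.4]{LSL} settled the case $q=2$, $k_1=k_2$, where the all-ones vector $\one$ is the only obstruction. Nikseresht, Namazi, and Beygi Khormaei \cite[Conjecture 1]{NNB} conjectured that, for $C_1=C_2$, this vector is the only obstruction to obtaining a zero relative hull by a coordinate permutation over any field.

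In this paper, we show that these statements are instances of one theorem, which has no hypothesis on the field or on the dimensions. Call an invertible matrix $R$ a \emph{reflection} if $R-I$ has rank one, and let $\Gamma$ be any group generated by reflections. Our main result, Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:intro}
\min_{g\in\Gamma}\dim\hull_{C_2}(C_1g)=\max_{W}\bigl\{\dim(C_1\cap W)+\dim(C_2\cap W^\perp)\bigr\}-k_2,
\end{equation}
where $W$ runs over the $\Gamma$-invariant subspaces. It also shows that every intermediate dimension is attained, with each new hull a hyperplane of the previous one. Proposition~\ref{prop:step} finds the exact number of reflections needed for one such step.

For $q>2$ the monomial group has only the two trivial invariant subspaces, and we recover \cite[Theorem 3.3]{rel}. The symmetric group has at most four. This yields Corollary~\ref{cor:perm}: over every field, permutations alone reach $\max\{0,k_1-k_2\}$, except in explicit cases where they miss it by one. That corollary contains the result of \cite{LSL}, completes the binary case, and proves the conjecture of \cite{NNB}. Block diagonal groups give the exact minimum for scalings and for the blockwise isometries of rank-metric, sum-rank-metric, and additive codes. A separate argument, Theorem~\ref{thm:sim}, treats chains of codes and several Galois inner products with a single monomial matrix.

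Two earlier ideas enter the proof of \eqref{eq:intro}. The first is to lower the hull by one scaling or one transposition, as in \cite{rel,LSL}. For a general group this can stall above the minimum (Example~\ref{ex:two}). The second is the augmentation method for matrix spaces spanned by rank-one matrices, which goes back to matroid intersection \cite{Edmonds,Lovasz}. Our sequence \eqref{eq:seq} is modeled on the generalized Wong sequences of \cite{IKQS}; see also \cite{IKS}. Those works maximize rank over a linear space of matrices. Here the optimum must be an element of the group, which may be finite and much smaller than its linear span. To our knowledge, \eqref{eq:intro} is new in this generality. Its proof does not depend on the results just cited.

Section~\ref{sec:prelim} fixes notation and collects facts on reflections. Section~\ref{sec:reduce} proves the main theorem, and Section~\ref{sec:groups} specializes it to groups of isometries. Section~\ref{sec:sim} concerns simultaneous reduction. Quantum codes are treated in Section~\ref{sec:quantum}, and Section~\ref{sec:final} lists what remains open.

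\section{Preliminaries}\label{sec:prelim}

We recall relative hulls in Subsection~\ref{sub:hulls}, prove two lemmas on reflections in Subsection~\ref{sub:refl}, and state the quantum construction we need in Subsection~\ref{sub:css}.

\subsection{Relative hulls and code equivalence}\label{sub:hulls}
Throughout, $\F$ is an arbitrary field and $\F_q$ is the field with $q$ elements. An $[n,k]$-code is a $k$-dimensional subspace of $\F^n$. Vectors are rows and matrices act on the right. The standard basis is $\mathbf e_1,\dots,\mathbf e_n$, the Euclidean dual of $C$ is $C^\perp$, and $d(C)$ is the minimum Hamming distance. A \emph{monomial matrix} is the product of a permutation matrix and an invertible diagonal matrix $D_\lambda=\diag(\lambda_1,\dots,\lambda_n)$.

Following \cite{rel}, we write $\hull_{C_2}(C_1)=C_1\cap C_2^\perp$. If $G_i$ is a generator matrix of the $[n,k_i]$-code $C_i$, then $xG_1\in C_2^\perp$ exactly when $xG_1G_2^T=0$. Therefore
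\begin{equation}\label{eq:rank}
\dim\hull_{C_2}(C_1)=k_1-\rk(G_1G_2^T).
\end{equation}
In particular, for invertible matrices $g_1$ and $g_2$,
\begin{equation}\label{eq:oneside}
\dim\hull_{C_2g_2}(C_1g_1)=\dim\hull_{C_2}(C_1g_1g_2^T).
\end{equation}
For a group closed under transposition, as all groups in Section~\ref{sec:groups} are, the same dimensions thus arise whether we move $C_1$, $C_2$, or both. We always move $C_1$.

Let $q=p^r$ with $p$ prime, and let $0\le e<r$. For a code or a matrix $A$ over $\F_q$, write $A^{(e)}$ for the result of raising all entries to the power $p^e$. The \emph{$e$-Galois relative hull} \cite{FZ,rel} is
\[
\hull^e_{C_2}(C_1)=\hull_{C_2^{(e)}}(C_1).
\]
The values $e=0$ and $e=r/2$ correspond to the Euclidean and Hermitian inner products. Every result below on Euclidean relative hulls applies to the $e$-Galois ones after replacing $C_2$ by $C_2^{(e)}$.

\subsection{Reflections}\label{sub:refl}

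\begin{definition}
A matrix $R\in\GL_n(\F)$ is a \emph{reflection} if $\rk(R-I)=1$. We then write
\[
xR=x+\rho_R(x)\,a_R,
\]
with a nonzero linear form $\rho_R$ and a nonzero vector $a_R$. The vector $a_R$ is the \emph{root} of $R$ and is determined up to a scalar. We say that $R$ \emph{moves} a subspace $Y$ if $\rho_R$ does not vanish on $Y$. Otherwise, $R$ fixes $Y$ pointwise. A \emph{reflection group} is a subgroup of $\GL_n(\F)$ generated by reflections.
\end{definition}

Reflections need not have order two or be diagonalizable, and the group need not be finite. Examples are the transposition of two coordinates, the scaling of one coordinate by $\lambda\ne0,1$, and the addition of a nonzero multiple of one coordinate to another.

\begin{lemma}\label{lem:one}
Let $A,B\subseteq\F^n$ be subspaces and let $R$ be a reflection.
\begin{enumerate}[\rm(i)]
\item The dimensions of $A\cap B$ and $A\cap BR$ differ by at most one.
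\item If $R$ moves $A\cap B$ and $a_R\notin A+B$, then $A\cap BR=A\cap B\cap\ker\rho_R$, which is a hyperplane of $A\cap B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subspace $B\cap\ker\rho_R$ has codimension at most one in both $B$ and $BR$.

(ii) Suppose that $b\in B$ and $bR\in A$. Then $\rho_R(b)a_R=bR-b\in A+B$, so $\rho_R(b)=0$ and $bR=b$. This proves one inclusion, and the other is clear.
\end{proof}

For a group $\Gamma\le\GL_n(\F)$ and a subspace $Y$, let $[Y,\Gamma]$ be the span of the vectors $yg-y$ with $y\in Y$ and $g\in\Gamma$.

\begin{lemma}\label{lem:roots}
Let $\Gamma$ be a reflection group and let $Y\subseteq\F^n$ be a subspace. Then $[Y,\Gamma]$ is $\Gamma$-invariant, and it equals the span of the roots of the reflections in $\Gamma$ that move $Y$.
\end{lemma}

\begin{proof}
If $R\in\Gamma$ moves $Y$, then $a_R$ is a multiple of some $yR-y$, so $a_R\in[Y,\Gamma]$. Let $\mathcal S$ be a set of reflections generating $\Gamma$. We build a list $\mathcal L$ of reflections in $\Gamma$ that move $Y$, and we let $X$ denote the span of their roots. Initially, $\mathcal L$ consists of the members of $\mathcal S$ that move $Y$.

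Suppose that $a_RS\notin X$ for some $R\in\mathcal L$ and $S\in\mathcal S$. Since $a_RS=a_R+\rho_S(a_R)a_S$, we have $a_S\notin X$, and so $S$ fixes $Y$ pointwise. The reflection $S^{-1}RS$ has root $a_RS$ and form $x\mapsto\rho_R(xS^{-1})$. This form agrees with $\rho_R$ on $Y$, so $S^{-1}RS$ moves $Y$. We add it to $\mathcal L$, which increases $\dim X$.

After at most $n$ additions, $XS=X$ for every $S\in\mathcal S$, so $X$ is $\Gamma$-invariant. Each $S\in\mathcal S$ fixes the image of $Y$ in $\F^n/X$ pointwise, hence so does all of $\Gamma$. Thus $[Y,\Gamma]\subseteq X$, and equality follows from the first sentence of the proof.
\end{proof}

\subsection{Quantum codes}\label{sub:css}
An $[[n,\kappa,\delta;c]]_q$ code is an entanglement-assisted quantum code of length $n$ and minimum distance $\delta$ that encodes $\kappa$ qudits and uses $c$ maximally entangled pairs. We need only the following part of the CSS construction.

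\begin{theorem}[{\cite[Theorem 4]{GHMR}}]\label{thm:css}
Let $C_i$ be an $[n,k_i]$-code over $\F_q$ with $k_i<n$ for $i=1,2$, and put $c=k_1-\dim\hull_{C_2}(C_1)$. Then there is an $[[n,n-k_1-k_2+c,\delta;c]]_q$ code with $\delta\ge\min\{d(C_1^\perp),d(C_2^\perp)\}$.
\end{theorem}

\section{Reducing the relative hull}\label{sec:reduce}

In this section, $C_i$ is an $[n,k_i]$-code over $\F$ for $i=1,2$. We first give a lower bound that holds for every group, and then show that reflection groups attain it.

\begin{definition}\label{def:mu}
For $\Gamma\le\GL_n(\F)$, set
\[
\mu_\Gamma(C_1,C_2)=\max_W\bigl\{\dim(C_1\cap W)+\dim(C_2\cap W^\perp)\bigr\}-k_2,
\]
where $W$ runs over the $\Gamma$-invariant subspaces of $\F^n$.
\end{definition}

The subspaces $W=0$ and $W=\F^n$ contribute $0$ and $k_1-k_2$, respectively. Since $C_2^\perp\cap W=(C_2+W^\perp)^\perp$ has dimension $\dim W-k_2+\dim(C_2\cap W^\perp)$, we also have
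\begin{equation}\label{eq:mu}
\mu_\Gamma(C_1,C_2)=\max_W\bigl\{\dim(C_1\cap W)+\dim(C_2^\perp\cap W)-\dim W\bigr\}.
\end{equation}

\begin{lemma}\label{lem:lower}
For every $g\in\Gamma$,
\[
\dim\hull_{C_2}(C_1g)\ge\mu_\Gamma(C_1g,C_2)=\mu_\Gamma(C_1,C_2).
\]
\end{lemma}

\begin{proof}
If $W$ is invariant, then $C_1g\cap W=(C_1\cap W)g$, which gives the equality. The subspaces $C_1g\cap W$ and $C_2^\perp\cap W$ of $W$ meet in dimension at least the sum of their dimensions minus $\dim W$. The inequality now follows from \eqref{eq:mu}.
\end{proof}

Now let $\Gamma$ be a reflection group, and put $U=C_2^\perp$ and $V=C_1$. Starting from $X_0=0$, define
\begin{equation}\label{eq:seq}
U_i=U+X_i,\qquad V_i=V+X_i,\qquad Y_i=U_i\cap V_i,\qquad X_{i+1}=[Y_i,\Gamma].
\end{equation}
Thus $Y_0=\hull_{C_2}(C_1)$ and $X_i\subseteq Y_i$. Each $X_i$ is invariant by Lemma~\ref{lem:roots}. An inclusion $X_i\subseteq X_{i+1}$ implies $Y_i\subseteq Y_{i+1}$, and hence $X_{i+1}\subseteq X_{i+2}$, so both sequences are nondecreasing. Once $X_i=X_{i+1}$, they are constant.

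\begin{proposition}\label{prop:step}
With this notation, the following hold.
\begin{enumerate}[\rm(i)]
\item If $X_i\subseteq U+V$ for all $i$, then $\dim(U\cap V)=\mu_\Gamma(C_1,C_2)$.
\item Otherwise, let $t$ be the least index with $X_t\not\subseteq U+V$. There is a product $g$ of $t$ reflections in $\Gamma$ such that $U\cap Vg$ is a hyperplane of $U\cap V$.
\item In case {\rm(ii)}, every product $g$ of fewer than $t$ reflections in $\Gamma$ satisfies $\dim(U\cap Vg)\ge\dim(U\cap V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $X$ and $Y$ be the final values of the two sequences. Then $[Y,\Gamma]=X\subseteq Y$, so $Y$ is invariant. Take $y\in Y$. As $Y\subseteq U+X\subseteq U+V$, we can write $y=u+v$ with $u\in U$ and $v\in V$. Then $u=y-v$ lies in $U\cap(V+X)\subseteq Y$, and so $v\in Y$ as well. Hence $Y=(U\cap Y)+(V\cap Y)$. Since $U\cap V\subseteq Y$,
\[
\dim(U\cap V)=\dim(U\cap Y)+\dim(V\cap Y)-\dim Y\le\mu_\Gamma(C_1,C_2)
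\]
by \eqref{eq:mu}. Lemma~\ref{lem:lower} gives the opposite inequality.

(ii) By the choice of $t$, we have $t\ge1$ and
\begin{equation}\label{eq:sum}
U_i+V_i=U+V\qquad\text{for }0\le i\le t-1.
\end{equation}
We prove the following statement for $i=t-1,t-2,\dots,0$. The case $i=0$ is (ii).
\begin{quote}
$(\ast_i)$ There is a product $g_i$ of $t-i$ reflections in $\Gamma$, all with roots outside $X_i$, such that $H_i=U_i\cap V_ig_i$ is a hyperplane of $Y_i$ and $g_i$ fixes $H_i$ pointwise.
\end{quote}

We have $[Y_{t-1},\Gamma]=X_t\not\subseteq U_{t-1}+V_{t-1}$. By Lemma~\ref{lem:roots}, some reflection $R\in\Gamma$ moves $Y_{t-1}$ and has its root outside $U_{t-1}+V_{t-1}$, hence outside $X_{t-1}$. Lemma~\ref{lem:one}(ii) gives $(\ast_{t-1})$ with $g_{t-1}=R$.

Now let $0\le i\le t-2$, assume $(\ast_{i+1})$, and write $g=g_{i+1}$. The factors of $g$ have roots outside $X_{i+1}=[Y_i,\Gamma]$, so none of them moves $Y_i$. Thus $g$ fixes $Y_i$ pointwise. We claim that
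\begin{equation}\label{eq:same}
U_i\cap V_ig=Y_i.
\end{equation}
Indeed, $Y_i=Y_ig\subseteq U_i\cap V_ig$. Conversely, suppose that $u=vg$ with $u\in U_i$ and $v\in V_i$. Then $u\in H_{i+1}$, so $ug=u=vg$. Hence $u=v\in Y_i$, which proves the claim.

By \eqref{eq:same} and \eqref{eq:sum}, the space $U_i+V_ig$ has dimension $\dim(U+V)$. Because $X_{i+1}$ is invariant,
\[
U_i+V_ig+X_{i+1}=U_{i+1}+V_{i+1}g.
\]
The right side has dimension $\dim(U+V)+1$, by \eqref{eq:sum} and the fact that $H_{i+1}$ is a hyperplane of $Y_{i+1}$. It follows that $X_{i+1}\not\subseteq U_i+V_ig$.

By Lemma~\ref{lem:roots}, there is a reflection $R\in\Gamma$ that moves $Y_i$ and has $a_R\notin U_i+V_ig$. In particular, $a_R\notin X_i$. Put $g_i=gR$. In view of \eqref{eq:same}, Lemma~\ref{lem:one}(ii) applies to $A=U_i$ and $B=V_ig$, and it gives
\[
H_i=U_i\cap V_igR=Y_i\cap\ker\rho_R.
\]
This is a hyperplane of $Y_i$, and both $g$ and $R$ fix it pointwise. Since $X_i\subseteq X_{i+1}$, the factors of $g$ also have roots outside $X_i$. This proves $(\ast_i)$.

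(iii) Define the \emph{level} of a reflection $S\in\Gamma$ to be the least $j\ge0$ such that $S$ moves $Y_j$, or $\infty$ if there is none. Let $g$ be a product of fewer than $t$ reflections. Some $i\in\{0,\dots,t-1\}$ is not the level of any factor. A factor $S$ of level greater than $i$ fixes $Y_i$ pointwise. A factor $S$ of level less than $i$ has its root in $X_i\subseteq Y_i$. In both cases $Y_iS=Y_i$. Hence $Y_i=Y_ig\subseteq U_i\cap V_ig$, and
\[
\dim(U+Vg)\le\dim(U_i+V_ig)\le\dim(U_i+V_i)=\dim(U+V).
\]
This is equivalent to the stated inequality.
\end{proof}

We can now prove the main result. Write $L(\Gamma)$ for the largest $L$ such that there is a chain $0\subsetneq W_1\subsetneq\dots\subsetneq W_L=\F^n$ of invariant subspaces.

\begin{theorem}\label{thm:main}
Let $\F$ be any field, let $\Gamma\le\GL_n(\F)$ be a reflection group, and let $C_1,C_2\subseteq\F^n$ be codes. Put $h=\dim\hull_{C_2}(C_1)$ and $\mu=\mu_\Gamma(C_1,C_2)$. There are elements $g_h=I,g_{h-1},\dots,g_\mu$ of $\Gamma$ such that
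\[
\dim\hull_{C_2}(C_1g_\ell)=\ell\qquad\text{for }\mu\le\ell\le h
\]
and
\[
\hull_{C_2}(C_1g_\mu)\subset\hull_{C_2}(C_1g_{\mu+1})\subset\dots\subset\hull_{C_2}(C_1).
\]
Each $g_\ell$ is a product of at most $(h-\ell)L(\Gamma)$ reflections in $\Gamma$. The numbers $\dim\hull_{C_2}(C_1g)$, for $g\in\Gamma$, form an interval of integers whose least element is $\mu$.
\end{theorem}

\begin{proof}
Suppose that $g_\ell$ has been found and that $\ell>\mu$. Apply Proposition~\ref{prop:step} to the pair $C_1g_\ell$, $C_2$. Case (i) is excluded, since $\mu_\Gamma(C_1g_\ell,C_2)=\mu$ by Lemma~\ref{lem:lower}. Case (ii) provides a product $g$ of $t$ reflections, and we take $g_{\ell-1}=g_\ell g$. The invariant subspaces $X_0,\dots,X_t$ are distinct, so $t\le L(\Gamma)$.

No dimension below $\mu$ occurs, by Lemma~\ref{lem:lower}. Starting the construction from a code $C_1g$ whose relative hull has the largest possible dimension shows that the values form an interval.
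\end{proof}

The proof is effective. Given a finite set $\mathcal S$ of reflections generating $\Gamma$, the following procedure either lowers the relative hull by one or certifies that its dimension is minimal.

\medskip
\noindent\textbf{Algorithm 1.} \emph{One reduction step.}
\begin{enumerate}[1.]
\item For $i=0,1,\dots$, compute $Y_i$. As in the proof of Lemma~\ref{lem:roots}, compute a list $\mathcal L_i$ of reflections that move $Y_i$ and whose roots span $X_{i+1}$.
\item If $X_{i+1}=X_i$, return the invariant subspace $Y_i$, which attains the maximum in \eqref{eq:mu}. If $X_{i+1}\not\subseteq U+V$, set $t=i+1$ and go to Step 3. Otherwise, continue with the next $i$.
\item Set $g=I$. For $i=t-1,\dots,0$, choose $R\in\mathcal L_i$ with $a_R\notin U+Vg+X_i$, and replace $g$ by $gR$. Return $g$.
\end{enumerate}
\medskip

There are at most $n+1$ lists, each with at most $|\mathcal S|+n$ members, and the procedure is repeated at most $n+1$ times. Hence $\mu$ and all the $g_\ell$ are found with a number of field operations polynomial in $n$ and $|\mathcal S|$.

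The next example shows that steps with $t>1$ do occur. The one after it shows that the hypothesis on $\Gamma$ cannot be dropped, even for irreducible groups of monomial matrices.

\begin{example}\label{ex:two}
Let $|\F|>2$, let $\Gamma$ be the group of invertible diagonal matrices, and take
\[
G_1=\begin{pmatrix}1&1&0&0&0\\0&0&1&1&1\end{pmatrix},\qquad
G_2=\begin{pmatrix}0&0&1&-1&0\\1&-1&0&0&1\end{pmatrix}.
\]
Here $Y_0=\langle\mathbf e_1+\mathbf e_2\rangle$ and $U+V=\{x:x_3=x_4\}$. We find $X_1=\langle\mathbf e_1,\mathbf e_2\rangle\subseteq U+V$, then $Y_1=V+X_1$ and $X_2=\F^5$. So $t=2$. This agrees with
\[
\det(G_1D_\lambda G_2^T)=-(\lambda_1-\lambda_2)(\lambda_3-\lambda_4),
\]
which shows that the hull can be made zero by scaling two coordinates, but not by scaling one.
\end{example}

\begin{example}
Let $|\F|>2$, and let $\Gamma$ consist of the matrices $M\otimes N$, where $M$ and $N$ are $2\times2$ monomial matrices. This group spans the full $4\times4$ matrix algebra, so its only invariant subspaces are $0$ and $\F^4$. For $C_1=\mathbf e_1\otimes\F^2$ and $C_2=\F^2\otimes\mathbf e_1$, we get $\mu_\Gamma(C_1,C_2)=0$. However, $\hull_{C_2}(C_1(M\otimes N))=\langle\mathbf e_1M\otimes\mathbf e_2\rangle$ is never zero.
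\end{example}

\section{Groups of isometries}\label{sec:groups}

To apply Theorem~\ref{thm:main}, it suffices to list the invariant subspaces. We keep the notation $h=\dim\hull_{C_2}(C_1)$.

\begin{corollary}\label{cor:irr}
Suppose that the only invariant subspaces of the reflection group $\Gamma$ are $0$ and $\F^n$. For every $\ell$ with $\max\{0,k_1-k_2\}\le\ell\le h$, there is a product $g$ of $h-\ell$ reflections in $\Gamma$ such that $\dim\hull_{C_2}(C_1g)=\ell$. Fewer reflections do not suffice.
\end{corollary}

\begin{proof}
Here $\mu=\max\{0,k_1-k_2\}$ and $L(\Gamma)=1$. The last assertion follows from Lemma~\ref{lem:one}(i).
\end{proof}

The monomial group is generated by transpositions and scalings. If $|\F|>2$, a nonzero invariant subspace contains some $\mathbf e_j$, as one sees by scaling a nonzero coordinate of one of its vectors. It then contains every $\mathbf e_j$. So Corollary~\ref{cor:irr} and \eqref{eq:oneside} contain \cite[Theorem 3.3]{rel}.

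We next show that the scalings are almost never needed. Define
\[
\varepsilon_1=\begin{cases}1&\text{if }\one\in C_1\cap C_2^\perp,\\0&\text{otherwise,}\end{cases}
\qquad
\varepsilon_2=\begin{cases}1&\text{if }\one\in C_2\cap C_1^\perp,\\0&\text{otherwise.}\end{cases}
\]

\begin{corollary}\label{cor:perm}
Over any field, the least value of $\dim\hull_{C_2}(C_1P)$ over all permutation matrices $P$ is
\[
\mu=\max\{\varepsilon_1,\ k_1-k_2+\varepsilon_2\}.
\]
Every $\ell$ with $\mu\le\ell\le h$ is attained by a product of $h-\ell$ transpositions, and by no shorter product.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the group of permutation matrices. A permutation fixes exactly the vectors that are constant on its cycles, so the reflections in $\Gamma$ are the transpositions. Their roots are the vectors $\mathbf e_a-\mathbf e_b$.

If an invariant subspace contains a vector with $x_a\ne x_b$, then it contains $\mathbf e_a-\mathbf e_b$, and hence all of $\langle\one\rangle^\perp$. The invariant subspaces are therefore $0$, $\langle\one\rangle$, $\langle\one\rangle^\perp$, and $\F^n$. In Definition~\ref{def:mu}, the subspace $\langle\one\rangle$ contributes $1$ if $\varepsilon_1=1$, and at most $0$ otherwise. The subspace $\langle\one\rangle^\perp$ contributes $k_1-k_2+1$ if $\varepsilon_2=1$, and at most $k_1-k_2$ otherwise. Theorem~\ref{thm:main} now gives the minimum.

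Each $X_i$ in \eqref{eq:seq} is invariant and spanned by roots, so it equals $0$ or $\langle\one\rangle^\perp$. Thus $t=1$ at every step, and $h-\ell$ transpositions suffice. Lemma~\ref{lem:one}(i) shows that they are needed.
\end{proof}

Over $\F_2$, monomial matrices are permutation matrices. Corollary~\ref{cor:perm} therefore settles the case excluded from \cite[Theorem 3.3]{rel} for all $k_1$ and $k_2$. For $q=2$ and $k_1=k_2$, it is the result of \cite{LSL}.

In \cite{NNB}, a code $C$ is called \emph{linear complementary equi-dual} if $\F^n=C\oplus D$ for some code $D$ that is permutation equivalent to $C^\perp$. The next statement is Conjecture~1 of that paper.

\begin{corollary}
A code $C$ over any field is linear complementary equi-dual if and only if $\one\notin C\cap C^\perp$.
\end{corollary}

\begin{proof}
We have $\F^n=C\oplus C^\perp P^{-1}$ exactly when $\hull_C(CP)=0$. Apply Corollary~\ref{cor:perm} with $C_1=C_2=C$.
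\end{proof}

Finally, split the coordinates into blocks of sizes $n_1,\dots,n_s$. For $J\subseteq\{1,\dots,s\}$, let $C(J)$ be the subcode of the words of $C$ that vanish outside the blocks indexed by $J$. Write $J^c$ for the complement of $J$.

\begin{corollary}\label{cor:block}
Let $K$ be a subfield of $\F$, and let $\Gamma=\GL_{n_1}(K)\times\dots\times\GL_{n_s}(K)$ act block by block. Assume that $|K|>2$ or that all $n_i\ge2$. Then
\[
\min_{g\in\Gamma}\dim\hull_{C_2}(C_1g)=\max_J\bigl\{\dim C_1(J)+\dim C_2(J^c)\bigr\}-k_2,
\]
and every dimension between this number and $h$ is attained.
\end{corollary}

\begin{proof}
The group is generated by scalings and by additions of a multiple of one coordinate to another in the same block. Let $W$ be an invariant subspace, and let $x\in W$ have $x_a\ne0$. If the block of $a$ has size one, a scaling shows that $\mathbf e_a\in W$. Otherwise, adding coordinate $a$ to coordinate $b$ shows that $\mathbf e_b\in W$ for each $b\ne a$ in that block, and exchanging $a$ and $b$ gives $\mathbf e_a\in W$. So the invariant subspaces are the sums of blocks, and Theorem~\ref{thm:main} applies.
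\end{proof}

\begin{remark}
Corollary~\ref{cor:block} covers several notions of equivalence.
\begin{enumerate}[(a)]
\item If $K=\F$ and all $n_i=1$, it gives the exact minimum for diagonal matrices, whose limitation was noted in \cite[Remark 3.10]{rel}. In this case the formula is, through the Cauchy--Binet identity, the matroid intersection formula of Edmonds \cite{Edmonds}.
\item If $K=\F_q$ and $\F=\F_{q^m}$, then $\Gamma$ consists of sum-rank isometries. For $s=1$ and $n\ge2$, we see that rank-metric equivalence always reaches $\max\{0,k_1-k_2\}$, also when $q=2$.
\item If $K=\F=\F_q$ and all $n_i=m\ge2$, then $\Gamma$ is the group of coordinatewise isometries of $\F_q$-linear codes in $\F_{q^m}^s$, written in a basis over $\F_q$. Here $\max\{0,k_1-k_2\}$ may be out of reach even if blocks are also permuted. For $m=s=2$, take $C_1=\langle\mathbf e_1,\mathbf e_2\rangle$ and $C_2=\langle\mathbf e_1,\mathbf e_3\rangle$. The formula gives $1$ for either order of the blocks of $C_1$.
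\end{enumerate}
\end{remark}

\section{Reducing several relative hulls at once}\label{sec:sim}

We return to monomial equivalence over $\F_q$, with $q=p^r$. In \cite[Corollary 3.7]{rel}, the equivalence may depend on the pair of codes and on the Galois inner product. We show that one matrix can serve for chains of codes and for several inner products. The proof uses the nonvanishing of a polynomial of small degree in each variable, a device used for a single hull in \cite{lcd}.

\begin{theorem}\label{thm:sim}
Let $A_1\subset\dots\subset A_m$ and $B_1\subset\dots\subset B_{m'}$ be nonzero codes in $\F_q^n$, and let $E\subseteq\{0,\dots,r-1\}$. If $q\ge m|E|+2$, then there is a monomial matrix $M$ such that
\[
\dim\hull^e_{B_j}(A_iM)=\max\{0,\dim A_i-\dim B_j\}
\]
for all $i$, all $j$, and all $e\in E$.
\end{theorem}

\begin{proof}
Choose $G,H\in\GL_n(\F_q)$ such that each $A_i$ is spanned by initial rows of $G$, and each $B_j$ by initial rows of $H$. The columns of an invertible matrix can be ordered so that all leading principal minors are nonzero. Indeed, the first $k$ rows have rank $k$, so the $k-1$ columns already chosen can be completed by one more. Let $G'=GP$ and $H'=HQ$ be such reorderings. For $M=PD_\lambda Q^T$, put
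\[
N_e(\lambda)=GM(H^{(e)})^T=G'D_\lambda(H'^{(e)})^T.
\]
By the Cauchy--Binet identity, the leading principal minor of order $k$ of $N_e(\lambda)$ is
\[
f_{k,e}(\lambda)=\sum_{|J|=k}\det G'_{k,J}\,(\det H'_{k,J})^{p^e}\prod_{a\in J}\lambda_a,
\]
where the subscripts select the first $k$ rows and the columns in $J$. This polynomial has degree at most one in each variable, and its coefficient of $\lambda_1\cdots\lambda_k$ is nonzero.

The product of the $f_{\dim A_i,e}$ over $1\le i\le m$ and $e\in E$ is thus a nonzero polynomial of degree at most $m|E|<q-1$ in each variable. It is therefore nonzero at some $\lambda\in(\F_q^*)^n$. Fix such a $\lambda$, and let $k=\dim A_i$ and $k'=\dim B_j$. The upper left $k\times k$ block of $N_e(\lambda)$ is invertible, so the upper left $k\times k'$ block has rank $\min\{k,k'\}$. The result follows from \eqref{eq:rank}.
\end{proof}

For one pair of codes, all the inner products can be handled under the original hypothesis $q>2$.

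\begin{corollary}
Let $q=p^r>2$, and let $C_i$ be an $[n,k_i]$-code over $\F_q$ for $i=1,2$. There is a monomial matrix $M$ such that $\dim\hull^e_{C_2}(C_1M)=\max\{0,k_1-k_2\}$ for every $e$ with $0\le e<r$.
\end{corollary}

\begin{proof}
We may assume that both codes are nonzero. Every prime power $p^r>2$ satisfies $p^r\ge r+2$, so Theorem~\ref{thm:sim} applies with $m=m'=1$ and $|E|=r$.
\end{proof}

\begin{example}
For $E=\{0\}$ and $m\le2$, the bound on $q$ is sharp. For $m=1$ and $q=2$, take $A_1=B_1=\langle(1,1)\rangle$. For $m=2$ and $q=3$, take
\[
A_1=\langle(1,1,1)\rangle\subset A_2=A_1^\perp,\qquad
B_1=\langle(1,1,0)\rangle\subset B_2=\langle(1,-1,0)\rangle^\perp.
\]
Ternary monomial matrices preserve the inner product. Hence $A_1M=\langle u\rangle$ and $A_2M=\langle u\rangle^\perp$ for some $u\in\{\pm1\}^3$. If $u_1=-u_2$, then $\hull_{B_1}(A_1M)\ne0$. If $u_1=u_2$, then $\hull_{B_2}(A_2M)\ne0$.
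\end{example}

\section{Applications to quantum codes}\label{sec:quantum}

In \cite[Theorem 5.1]{rel}, the number of entangled pairs is varied by monomial equivalence when $q>2$. The next result includes qubits and requires only a reordering of the coordinates of one code.

\begin{theorem}\label{thm:quantum}
Let $q$ be any prime power, and let $C_i$ be an $[n,k_i]$-code over $\F_q$ with $k_i<n$ for $i=1,2$. Put $c_0=k_1-\dim\hull_{C_2}(C_1)$. For every integer $c$ with
\[
c_0\le c\le\min\{k_1-\varepsilon_1,\ k_2-\varepsilon_2\},
\]
there is a product $P$ of $c-c_0$ transpositions such that the CSS construction applied to $C_1P$ and $C_2$ gives an $[[n,n-k_1-k_2+c,\delta;c]]_q$ code with
\[
\delta\ge\min\{d(C_1^\perp),d(C_2^\perp)\}.
\]
No larger $c$ arises from codes permutation equivalent to $C_1$ and $C_2$. In particular, for $q=2$ no larger $c$ arises from any pair of equivalent codes.
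\end{theorem}

\begin{proof}
In Corollary~\ref{cor:perm}, we have $k_1-\mu=\min\{k_1-\varepsilon_1,k_2-\varepsilon_2\}$. Apply that corollary with $\ell=k_1-c$, and then Theorem~\ref{thm:css}, noting that $(C_1P)^\perp=C_1^\perp P$. The last two assertions follow from the same corollary and \eqref{eq:oneside}.
\end{proof}

\begin{example}
Let $C_1$ be the binary $[15,4]$ simplex code, and let $C_2$ be the even-weight subcode of the Hamming code $C_1^\perp$. Then $k_2=10$, $c_0=0$, $d(C_1^\perp)=3$, and $d(C_2^\perp)=7$. Both $C_1$ and $C_2$ have only even weights, so $\varepsilon_1=\varepsilon_2=0$. For each $c$ with $0\le c\le4$, applying $c$ suitable transpositions to $C_1$ gives a $[[15,1+c,\delta;c]]_2$ code with $\delta\ge3$. This pair has $q=2$ and $k_1\ne k_2$, so it lies outside the statements of \cite{rel} and \cite{LSL}. We make no claim that these parameters are records.
\end{example}

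\section{Final remarks}\label{sec:final}

For groups generated by reflections, invariant subspaces are the only obstruction to lowering a relative hull, and the attainable dimensions form an interval. We have determined the lower end of this interval, but not the upper end, and the latter cannot be computed in polynomial time unless $\mathrm P=\mathrm{NP}$. Indeed, let $C_1$ be spanned by a binary word of weight $w$. Some permutation makes the relative hull nonzero exactly when $C_2^\perp$ has a word of weight $w$, and deciding this is NP-complete \cite{BMT}.

We also do not know whether the bound in Theorem~\ref{thm:sim} is sharp for $m\ge3$. In particular, for $E=\{0\}$, does the hypothesis $q\ge4$ suffice for chains of every length?

\begin{thebibliography}{99}

\bibitem{AGH}
K.~Abdukhalikov, S.~Gupta, and D.~Ho.
Hull variation in symplectic linear codes.
arXiv:2610.15535, 2026.

\bibitem{rel}
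S.~E. Anderson, E.~Camps-Moreno, H.~H. L\'opez, G.~L. Matthews, D.~Ruano, and I.~Soprunov.
Relative hulls and quantum codes.
arXiv:2212.14521, 2022.

\bibitem{BMT}
E.~R. Berlekamp, R.~J. McEliece, and H.~C.~A. van Tilborg.
On the inherent intractability of certain coding problems.
{\em IEEE Transactions on Information Theory}, 24(3):384--386, 1978.

\bibitem{brun}
T.~Brun, I.~Devetak, and M.-H. Hsieh.
Correcting quantum errors with entanglement.
{\em Science}, 314(5798):436--439, 2006.

\bibitem{sigma}
C.~Carlet, S.~Mesnager, C.~Tang, and Y.~Qi.
On $\sigma$-LCD codes.
{\em IEEE Transactions on Information Theory}, 65(3):1694--1704, 2019.

\bibitem{lcd}
C.~Carlet, S.~Mesnager, C.~Tang, Y.~Qi, and R.~Pellikaan.
Linear codes over $\F_q$ are equivalent to LCD codes for $q>3$.
{\em IEEE Transactions on Information Theory}, 64(4):3010--3017, 2018.

\bibitem{Edmonds}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
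In {\em Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{FZ}
Y.~Fan and L.~Zhang.
Galois self-dual constacyclic codes.
{\em Designs, Codes and Cryptography}, 84(3):473--492, 2017.

\bibitem{GHMR}
C.~Galindo, F.~Hernando, R.~Matsumoto, and D.~Ruano.
Entanglement-assisted quantum error-correcting codes over arbitrary finite fields.
{\em Quantum Information Processing}, 18(4):116, 2019. Correction, 20(6):216, 2021.

\bibitem{Ho}
D.~Ho.
Hermitian hull-variation of vector rank-metric codes and self-orthogonal generalized Gabidulin codes.
arXiv:2605.20109, 2026.

\bibitem{HJ}
D.~Ho and T.~Johnsen.
On the hull-variation problem of equivalent vector rank metric codes.
Preprint, 2025.

\bibitem{IKQS}
G.~Ivanyos, M.~Karpinski, Y.~Qiao, and M.~Santha.
Generalized Wong sequences and their applications to Edmonds' problems.
{\em Journal of Computer and System Sciences}, 81(7):1373--1386, 2015.

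\bibitem{IKS}
G.~Ivanyos, M.~Karpinski, and N.~Saxena.
Deterministic polynomial time algorithms for matrix completion problems.
{\em SIAM Journal on Computing}, 39(8):3736--3751, 2010.

\bibitem{LSL}
S.~Li, M.~Shi, and S.~Ling.
An open problem and a conjecture on binary linear complementary pairs of codes.
arXiv:2312.09482, 2023.

\bibitem{Lovasz}
L.~Lov\'asz.
Singular spaces of matrices and their application in combinatorics.
{\em Boletim da Sociedade Brasileira de Matem\'atica}, 20(1):87--99, 1989.

\bibitem{LEGL}
G.~Luo, M.~F. Ezerman, M.~Grassl, and S.~Ling.
Constructing quantum error-correcting codes that require a variable amount of entanglement.
{\em Quantum Information Processing}, 23:4, 2024.

\bibitem{NNB}
A.~Nikseresht, S.~Namazi, and M.~Beygi Khormaei.
Linear complementary equi-dual codes.
arXiv:2408.05509, 2024.

\bibitem{wilde}
M.~M. Wilde and T.~A. Brun.
Optimal entanglement formulas for entanglement-assisted quantum coding.
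{\em Physical Review A}, 77:064302, 2008.

\end{thebibliography}

\end{document}
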